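\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Graft}{Graft}
\DeclareMathOperator{\Link}{Link}

\title{Bridgeless maps and connected chord diagrams\\ by a single induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Courtiel, Yeats and Zeilberger found a bijection between rooted maps and indecomposable chord diagrams under which bridgeless maps correspond to connected diagrams. We give a short proof of their theorem. A bridge of a map cuts off a set of corners, and a component of a diagram covers a set of intervals. These sets obey the same two rules when maps and diagrams are grown at the root, so one induction matches them all. The argument needs no decomposition of bridgeless maps or of connected diagrams, and no commutation relations. We also describe the bijection without recursion.
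\end{abstract}

%----------------------
\section{Introduction}
%----------------------

The sequence $1,1,4,27,248,2830,\dots$ has long been known to count connected chord diagrams. Courtiel, Yeats and Zeilberger \cite{CYZ} discovered that it also counts rooted bridgeless maps of arbitrary genus, and explained this by a bijection which extends to all rooted maps. That extension is easy to define. The difficulty is to show that it sends bridgeless maps to connected diagrams, because deleting the root edge or the root chord preserves neither property. In this note we remove the difficulty by strengthening the induction hypothesis, so that it records where the bridges and the components lie.

\subsection{Definitions}

Our conventions agree with those of \cite{CYZ}. The size of a diagram or map $X$ is written $|X|$.

\subsubsection{Chord diagrams}

\begin{definition}[Diagrams]
A \emph{diagram} of size $n\ge1$ is a partition of $2n$ points on a line into $n$ pairs, called \emph{chords}. We write it as a word in which each letter appears twice. The \emph{root chord} contains the first point. The $2n-1$ gaps between consecutive points are the \emph{intervals}, and a chord \emph{covers} the intervals between its endpoints.
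\end{definition}

Two chords \emph{cross} when their endpoints alternate. The \emph{components} of a diagram are those of its crossing graph, and the \emph{root component} contains the root chord. A diagram is \emph{connected} if it has one component. It is \emph{indecomposable} if it is not a concatenation of two diagrams, that is, if every interval is covered. In particular, connected diagrams are indecomposable. A chord is \emph{terminal} if it is crossed by no chord that starts later.

\subsubsection{Combinatorial maps}

\begin{definition}[Maps]
A \emph{map} is a finite set of \emph{half-edges} with a permutation $\sigma$ and an involution $\alpha$ which together act transitively, and such that $\alpha$ has exactly one fixed point $r$, the \emph{root}. The cycles of $\sigma$ are the \emph{vertices} and those of $\alpha$ are the \emph{edges}. The size is the number of edges, $\{r\}$ included. A \emph{corner} is a pair $(h,\sigma(h))$, so a map of size $n$ has $2n-1$ corners.
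\end{definition}

Maps are taken up to isomorphism; by transitivity they have no nontrivial automorphisms. The \emph{root vertex} contains $r$, and the \emph{root corner} is $(r,\sigma(r))$. In a map of size at least $2$ we have $\sigma(r)\ne r$, and the edge containing $\sigma(r)$ is the \emph{root edge}. A \emph{bridge} is an edge other than $\{r\}$ whose deletion disconnects the underlying graph, and a map without bridges is \emph{bridgeless}.

\subsection{Known links between maps and diagrams}

We prove the following result from the definitions alone.

\begin{theorem}[Courtiel, Yeats and Zeilberger \cite{CYZ}]\label{thm:main}
There is a size-preserving bijection $\phi$ from maps to indecomposable diagrams which restricts to a bijection from bridgeless maps to connected diagrams. In particular, bridgeless maps and connected diagrams of each size are equinumerous. More precisely, if $M$ has $b$ bridges and $v$ vertices, then $\phi(M)$ has $b+1$ components and $v$ terminal chords.
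\end{theorem}

An earlier bijection between maps and indecomposable diagrams, due to Ossona de Mendez and Rosenstiehl \cite{OR} and studied further by Cori \cite{Cori}, does not have this restriction property.

The proof in \cite{CYZ} uses three bijections. The first, $\theta$, matches bridgeless maps with connected diagrams, after both have been factored under a ``boxed product''. The second, $\phi$, comes from deleting the root edge. The third extends $\theta$ to all maps through a decomposition around the root component. A three-case induction then identifies the second with the third, using commutation relations for a specially chosen labeling of the corners. Mahmoud \cite{Mahmoud} later treated the same objects in the guise of one-particle irreducible Yukawa tadpoles, again through a factorization of the bridgeless objects. The equality of numbers can also be deduced by generating functions, from the root edge decomposition together with the root component decomposition.

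Our proof uses only the root edge decomposition. For maps, this goes back to Tutte \cite{Tutte}; see \cite{AB} for arbitrary genus. Its counterpart for diagrams and the recursion defining $\phi$ are taken from \cite{CYZ}. The new ingredient is an invariant, the family of \emph{pockets}, which replaces all the other steps listed above.

Theorem~22 of \cite{CYZ} concerns two specific bijections, so we also check that we have recovered exactly those.

\begin{theorem}\label{thm:same}
The bijection $\phi$ that we construct is the one of \cite[Definition~21]{CYZ}, and its restriction to bridgeless maps is the bijection $\theta$ of \cite[Definition~20]{CYZ}.
\end{theorem}

We deduce this from a non-recursive description of $\phi$, something asked for in the conclusion of \cite{CYZ}. The description starts from the word read during a tour of the map. Such encodings are classical, going back to Mullin \cite{Mullin} and to Walsh and Lehman \cite{WL}, and more of them can be found in \cite{CJOR}. For planar maps, Duchi and Henriet \cite{DH} identified a recursive bijection with a tour word in a similar way.

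\subsection{Outline of the note}

Section~\ref{sec:operations} introduces two operations and computes their effect on pockets. Theorem~\ref{thm:main} follows at once, in Subsection~\ref{ss:proof}. The rest of Section~\ref{sec:bijection} gives the non-recursive description and proves Theorem~\ref{thm:same}; it is not needed for Theorem~\ref{thm:main}.

%----------------------
\section{Basic operations}\label{sec:operations}
%----------------------

We treat the two families together. An \emph{object} is an indecomposable diagram or a map, and its \emph{sites} are its intervals or its corners. The \emph{root site} is the first interval or the root corner. Each family has one object of size $1$, which we denote by $o$.

\subsection{Grafting and linking}

\begin{definition}[Operations $\Graft$ and $\Link$]
Let $X$ and $Y$ be objects of the same family, and let $s$ be a site of $X$.
\begin{itemize}
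\item For diagrams, $\Graft(X,Y)$ is obtained by inserting $Y$ into the first interval of $X$. For maps, it is obtained by adding a half-edge in the root corner of $X$ and pairing it with the root of $Y$.
\item For diagrams, $\Link_s(X)$ is obtained by adding a point in $s$, then a point at the far left, and pairing the two. For maps, it is obtained by adding a half-edge in $s$, then a half-edge just after the root, and pairing the two.
\end{itemize}
\end{definition}

The results are objects, since every interval remains covered and every graph remains connected. Their sizes are $|X|+|Y|$ and $|X|+1$.

\begin{lemma}\label{lem:decomp}
Every object other than $o$ can be written in exactly one way as $\Graft(X,Y)$ or $\Link_s(X)$.
\end{lemma}

\begin{proof}
\textbf{Diagrams.} Delete the root chord of the given diagram $D$, and let $F$ be the first indecomposable factor of what remains. If the root chord ends after $F$, then $D=\Graft(X,F)$, where $X$ is $D$ with $F$ removed; every interval of $X$ is still covered. Otherwise the root chord and $F$ form an initial factor of $D$, which must be all of $D$. The root chord cannot end before $F$, as it would then be a factor by itself. So it ends in an interval $s$ of $F$, and $D=\Link_s(F)$. This procedure recovers $(X,Y)$ from $\Graft(X,Y)$ and $(X,s)$ from $\Link_s(X)$, which gives uniqueness.

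\textbf{Maps.} The new edge is the root edge. It is a bridge in $\Graft(X,Y)$ and is not one in $\Link_s(X)$. Conversely, if the root edge of a map is a bridge, its two sides determine $X$ and $Y$. If it is not, deleting it leaves a map $X$, and its second half-edge lay in a well-defined corner $s$ of $X$.
\end{proof}

Both operations create a new root site $*$. When this happens by splitting the old root site in two, we let the second part keep the old name. The operation $\Link_s$ also splits $s$ into consecutive sites $s'$ and $s''$. We list the sites of the result as follows:
\begin{equation}\label{eq:order}
\begin{aligned}
\Graft(X,Y)&:\quad *,\ \text{the sites of $Y$},\ \text{the sites of $X$};\\
\Link_s(X)&:\quad *,\ \text{the sites of $X$, with $s',s''$ in place of $s$}.
\end{aligned}
\end{equation}
By Lemma~\ref{lem:decomp}, this recursively numbers the sites of any object of size $n$ from $1$ to $2n-1$. For diagrams, it is simply the numbering from left to right. We write $\Link_k$ for the link to site number $k$.

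\subsection{Pockets}

\begin{definition}[Pockets]
A diagram has one \emph{pocket} for each non-root component: the set of intervals covered by the chords of that component. A map has one \emph{pocket} for each bridge: the set of corners at the vertices which that bridge separates from the root vertex.
\end{definition}

The objects without pockets are thus the connected diagrams and the bridgeless maps. Note that the root site lies in no pocket. Let $t(X)$ be the number of terminal chords of a diagram $X$, or the number of vertices of a map $X$.

\begin{lemma}\label{lem:pockets}
The following rules hold in both families.
\begin{itemize}
\item[(a)] The pockets of $\Graft(X,Y)$ are those of $X$, those of $Y$, and the set of all sites of $Y$.
\item[(b)] The pockets of $\Link_s(X)$ are those of $X$ which do not contain $s$.
\end{itemize}
Moreover, $t(\Graft(X,Y))=t(X)+t(Y)$ and $t(\Link_s(X))=t(X)$.
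\end{lemma}

\begin{proof}
\textbf{Diagrams.} We show at the same time that the root component covers every interval. This is true of $o$, so by Lemma~\ref{lem:decomp} and induction we may assume it for $X$ and $Y$.

Grafting changes no crossings, so the components and the terminal chords are those of $X$ and $Y$. The new intervals are covered by the root chord of $X$ and by no other chord of $X$. Hence the root component still covers everything, and the old pockets are unchanged. The root component of $Y$ contributes one more pocket, made of all the intervals of $Y$.

In $\Link_s(X)$, the new chord crosses exactly the chords covering $s$. It therefore merges with the components which cover $s$ and leaves the others alone, which is (b). The old root component is among those merged, so the new one covers everything. Finally, the new chord starts first and crosses some chord. So it is not terminal, and it does not affect which other chords are.

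\textbf{Maps.} The bridges of $\Graft(X,Y)$ are those of $X$, those of $Y$, and the new edge. The new edge cuts off the corners of $Y$. It is attached at the root vertices of $X$ and $Y$, so the other bridges cut off the same corners as before.

In $\Link_s(X)$, the new edge is not a bridge and creates none. A bridge of $X$ remains a bridge exactly when both ends of the new edge lie on the same side of it. One end is at the root vertex, so this means that $s$ is outside its pocket, which is then unchanged. Neither operation creates or merges vertices.
\end{proof}

%----------------------
\section{The main bijection}\label{sec:bijection}
%----------------------

\subsection{Bridges and components}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $\phi(o)=o$ and
\begin{equation}\label{eq:phi}
\begin{aligned}
\phi(\Graft(M,N))&=\Graft(\phi(M),\phi(N)),\\
\phi(\Link_k(M))&=\Link_k(\phi(M)).
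\end{aligned}
\end{equation}
By Lemma~\ref{lem:decomp}, this is a size-preserving bijection from maps to indecomposable diagrams, whose inverse is given by the same formulas.

View each pocket as a set of site numbers. The rules of Lemma~\ref{lem:pockets} and the numbering \eqref{eq:order} are the same in both families. So, by induction on the size, \emph{$M$ and $\phi(M)$ have the same pockets} and the same value of $t$. In particular, $M$ has as many bridges as $\phi(M)$ has non-root components, and $M$ is bridgeless if and only if $\phi(M)$ is connected.
\end{proof}

\begin{example}
The map $\Graft(o,o)$ consists of the root and one bridge, with corner $2$ at the far end. Its image is the diagram $abba$, and both have the single pocket $\{2\}$. Linking to site $2$ destroys this pocket, giving a double edge and the connected diagram $abcacb$. Linking to site $1$ or $3$ preserves it, giving a loop beside a bridge and the diagram $abaccb$ or $abccab$.
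\end{example}

\subsection{A non-recursive description}

The following walk is the Bridge First Labeling algorithm of \cite[Section~3.2]{CYZ}. To \emph{cut} an edge means to remove it from the underlying graph while leaving its two half-edges in place.

\begin{definition}[Tour of a map]
Start at the root corner and write the letter $r$. At a corner $(g,h)$, write the name of the edge of $h$, and proceed as follows.
\begin{itemize}
\item If $h=r$, stop.
\item If this edge is a bridge of the graph of uncut edges, move to the corner following $\alpha(h)$.
\item Otherwise, cut the edge if it is still uncut, and move to the corner following $h$.
\end{itemize}
The resulting word is the \emph{tour word} $w(M)$.
\end{definition}

To each vertex $v$ we assign positions $p_0<p_1<\dots<p_m$ of $w(M)$. The letter at $p_0$ is the one written as the tour first enters $v$; for the root vertex it is the initial $r$. The letters at $p_1,\dots,p_m$ are those written when an edge gets cut at $v$. Different vertices receive disjoint sets of positions. Let $\psi(M)$ be the word obtained by shifting these letters cyclically, for every $v$:
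\[
\cdots e_0\cdots e_1\cdots\ \cdots e_m\cdots
\quad\longmapsto\quad
\cdots e_1\cdots e_2\cdots\ \cdots e_0\cdots .
\]
For instance, the double edge has tour word $rebebr$. Only $e$ is cut, at the root vertex, and the shifted word is $erbebr$. This is the diagram $abcacb$ found above.

Let $\Graft_k$ be defined like $\Graft$, with site number $k$ in place of the root site.

\begin{proposition}\label{prop:tour}
The tour visits each corner once, in the order \eqref{eq:order}, and $\phi=\psi$. Moreover, $\phi(\Graft_k(M,N))=\Graft_k(\phi(M),\phi(N))$ for every $k$.
\end{proposition}

\begin{proof}
The first assertion holds for $o$, and $\psi(o)=rr$. Suppose that the first assertion holds for $M$ and $N$. Write $w(M)=uu'$ with $u$ of length $k$, so that corner $k$ is visited between $u$ and $u'$.

\textbf{Grafting.} In $\Graft_k(M,N)$ the new edge is a bridge throughout the tour, and it has no effect on which other edges are bridges. So the tour follows that of $M$ up to corner $k$, crosses over, performs the tour of $N$, crosses back and resumes. Its word is $u\,w(N)\,u'$, where the root letter of $N$ now names the new edge. Each vertex shifts the same letters as it did in $M$ or $N$. Hence $\psi(\Graft_k(M,N))=\Graft_k(\psi(M),\psi(N))$.

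\textbf{Linking.} In $\Link_k(M)$ the new edge $e$ is cut at the first step. The tour then follows that of $M$, with one extra step past the other half of $e$. Its word is $w(M)$ with one $e$ inserted just after the first letter and another just before $u'$. If the root vertex shifted the letters $r,e_1,\dots,e_m$ in $M$, it now shifts $r,e,e_1,\dots,e_m$, and the other vertices are unaffected. The shifted word is therefore $e$ followed by $\psi(M)$, with the second $e$ in interval $k$. Hence $\psi(\Link_k(M))=\Link_k(\psi(M))$.

For $\Graft_1$ and $\Link_k$, the order of visit just described is \eqref{eq:order}. So the first assertion holds for all maps, by Lemma~\ref{lem:decomp} and induction. The two identities then hold in general, and they include the recursion \eqref{eq:phi}.
\end{proof}

\subsection{Comparison with the original bijections}

In \cite{CYZ}, the operation $\Link_k$ is called $\mathrm{RootIns}_k$, and $\Graft_k(X,Y)$ is written $\mathrm{MapIns}_{Y,k}(X)$ or $\mathrm{DiagIns}_{Y,k}(X)$. Corners are numbered along the tour, and $\phi$ is defined by \eqref{eq:phi}. For objects $X$, $Y$ without pockets and a site number $i$ of $Y$, the boxed product is
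\[
X\star_i Y=
\begin{cases}
\Link_i(Y)&\text{if }X=o,\\
\Link_{\ell+i}(\Graft_\ell(X',Y))&\text{if }X=\Link_\ell(X').
\end{cases}
\]
The bijection $\theta$ is defined by $\theta(o)=o$ and $\theta(X\star_iY)=\theta(X)\star_i\theta(Y)$.

\begin{proof}[Proof of Theorem~\ref{thm:same}]
By Proposition~\ref{prop:tour}, the two numberings of the corners agree, and hence so do the two definitions of $\phi$. Since $\phi$ commutes with every $\Link_k$ and every $\Graft_k$, it satisfies the equations defining $\theta$.

These equations have only one solution, because every bridgeless map $M\ne o$ is a boxed product. Indeed, $M=\Link_k(N)$, where $k$ lies in every pocket of $N$ by Lemma~\ref{lem:pockets}. If $N$ has no pocket, then $M=o\star_kN$. Otherwise, the bridge with the smallest pocket gives $N=\Graft_\ell(X',Y)$ with $Y$ bridgeless, and $k=\ell+i$ for a corner $i$ of $Y$. Every bridge of $X'$ separates $Y$ from the root, so its pocket in $X'$ contains $\ell$. Thus $X=\Link_\ell(X')$ is bridgeless, and $M=X\star_iY$.
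\end{proof}

%----------------------
\section{Conclusion}
%----------------------

The correspondence between bridgeless maps and connected diagrams comes down to one rule: a new root edge destroys the bridges that separate its far end from the root, and a new root chord absorbs the components that cover its far end. Since the bijections are unchanged, the further results of \cite{CYZ} on planarity, quantum field theory and lambda calculus apply to them as stated. We have not reproved those results here.

\end{document}
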